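\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\DeclareMathOperator{\sgn}{sgn}


\begin{document}

\title{\Large On the real eigenvalues of Gaussian matrix products:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simm \cite{S17} proved that a product of $m$ independent $N\times N$ real Gaussian matrices has on average $\sqrt{2Nm/\pi}+O(\log N)$ real eigenvalues, and he found their limiting density. We give a short, self-contained proof of both results. It treats even and odd $N$ together and gives the remainder $O(1)$. The main step is the identity
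\begin{equation*}
\E(N_{\R}(m)) = 1+\sum_{n=1}^{N-1}\frac{\E|R_n-R_n'|}{2\,\E R_n}
\end{equation*}
for the expected number of real eigenvalues, where $R_n$ and $R_n'$ are independent products of $m$ chi variables with $n$ degrees of freedom. The asymptotics then reduce to the mean absolute value of one Gaussian variable. No Pfaffians, Meijer G-functions or contour integrals are used.
\end{abstract}

\section{Introduction}

A matrix whose entries are independent real standard Gaussian variables is called a \textit{real Ginibre matrix}, after \cite{Gin65}. Edelman, Kostlan and Shub \cite{EKS94} showed that such a matrix of size $N\times N$ has on average about $\sqrt{2N/\pi}$ real eigenvalues, spread uniformly over $[-\sqrt N,\sqrt N]$ in the limit. The extension to products is due to Simm \cite{S17}. Our aim is to prove his two theorems by elementary means.

Fix an integer $m\ge1$ and let $P_N=G_1\cdots G_m$, where the $G_i$ are independent $N\times N$ real Ginibre matrices. We write $N_{\R}(m)$ for the number of real eigenvalues of $P_N$, and $\sum_\lambda$ for a sum over them. Implied constants may depend on $m$ and on a test function, but on nothing else.

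\begin{theorem}
\label{th:asy}
As $N\to\infty$ through all positive integers,
\begin{equation}
\E(N_{\R}(m))=\sqrt{\frac{2Nm}{\pi}}+O(1).
\end{equation}
\end{theorem}

In \cite{S17} this is proved with remainder $O(\log N)$, the argument being written out for even $N$. The second theorem, conjectured by Forrester and Ipsen \cite{FI16}, concerns the normalized mean density $h_{N,m}$ of the rescaled real eigenvalues. As in \cite{S17}, it is defined by
\begin{equation}
\int_{\R}f(x)h_{N,m}(x)\,dx=\frac{1}{\E(N_{\R}(m))}\,\E\sum_{\lambda}f(N^{-m/2}\lambda).
\end{equation}

\begin{theorem}
\label{th:dens}
For every bounded continuous $f:\R\to\R$,
\begin{equation}
\lim_{N\to\infty}\int_{\R}f(x)h_{N,m}(x)\,dx=\frac{1}{2m}\int_{-1}^{1}f(x)|x|^{\frac1m-1}\,dx. \label{densconv}
\end{equation}
Equivalently, $h_{N,m}$ converges weakly to the law of $|U|^mB$, with $U$ uniform on $[-1,1]$ and $B$ an independent fair sign.
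\end{theorem}

The earlier proofs known to us all start from the Pfaffian correlation kernel computed in \cite{FI16}. Simm expresses the moments of the density as alternating sums of Meijer G-functions. Two sums of order $N$ cancel, so he needs two terms of an $m$-dimensional saddle point expansion at a boundary point. Little, Mezzadri and Simm \cite{LMS22} instead find uniform asymptotics for the weight and the truncated series in the kernel, and then divide a double integral into several regions. This yields an $O(1)$ remainder for products of truncated orthogonal matrices, and their appendix adapts the method to Ginibre products with $N$ even. We therefore claim no priority for the improved remainder. The kernel is analysed further in \cite{FS23}, and in \cite{AB24} for $m$ proportional to $N$.

Our approach is to perform the cancellation exactly, before taking any limit. Let $R_n$ be a product of $m$ independent chi variables with $n$ degrees of freedom, that is, of $m$ lengths of standard Gaussian vectors in $\R^n$. Let $R_n'$ be an independent copy. Replacing $G_1$ by $-G_1$ shows that the mean density is even, so even test functions suffice.

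\begin{theorem}
\label{th:exact}
For all $N,m\ge1$ and every bounded, measurable, even function $f$,
\begin{equation}
\E\sum_\lambda f(\lambda)=\frac{\E f(R_1)+\E f(R_N)}{2}+\sum_{n=1}^{N-1}\frac{\E\big[f(R_n)\,|R_n-R_n'|\big]}{2\,\E R_n}. \label{exact}
\end{equation}
In particular,
\begin{equation}
\E(N_{\R}(m))=1+\sum_{n=1}^{N-1}\gamma_n,\qquad \gamma_n:=\frac{\E|R_n-R_n'|}{2\,\E R_n}. \label{gini}
\end{equation}
\end{theorem}

The number $\gamma_n$ is the \textit{Gini coefficient} of $R_n$. Since $R_n$ fluctuates around $n^{m/2}$ on the relative scale $\sqrt{m/n}$, the $n^{\mathrm{th}}$ term of \eqref{exact} places a mass of order $\sqrt{m/n}$ near $\pm n^{m/2}$. This accounts for both theorems. Formula \eqref{exact} resembles Kostlan's description \cite{K92} of the moduli of complex Ginibre eigenvalues by chi variables. For even $N$ it is a rearrangement of the density found in \cite{FI16}, but we have not seen it in this positive form.

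In section \ref{se:exact} we prove theorem \ref{th:exact}, including a direct derivation of the Forrester--Ipsen density for every $N$. That derivation combines known ideas. We remove one eigenvalue at a time as in \cite{EKS94}, using the first step of the generalized Schur decomposition for products (see \cite{F14} and the references there). We then cancel the absolute value in the Jacobian against a sign attached to each eigenvalue, a device used by Tribe and Zaboronski \cite{TZ14,TZ23} for a single matrix. Section \ref{se:asy} deduces theorems \ref{th:asy} and \ref{th:dens}.

\section{Linear statistics and chi variables}
\label{se:exact}

Throughout, $x$ and $y$ are independent products of $m$ independent standard Gaussian variables, and they are independent of all matrices. Put $\mu_k=\E|x|^k$. The usual recursion for Gaussian moments gives
\begin{equation}
\mu_{k+2}=(k+1)^m\mu_k,\qquad\text{hence}\qquad \mu_k\mu_{k+1}=(k!)^m\mu_0\mu_1. \label{mu}
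\end{equation}
A chi variable with $n$ degrees of freedom has density proportional to $r^{n-1}e^{-r^2/2}$ on $r>0$. Therefore
\begin{equation}
\E f(R_n)=\frac{\E\big[f(|x|)\,|x|^{n-1}\big]}{\mu_{n-1}},\qquad \E R_n=\frac{\mu_n}{\mu_{n-1}}. \label{tilt}
\end{equation}
Let $\varepsilon_N=1$ for odd $N$ and $\varepsilon_N=0$ for even $N$.

\begin{proposition}[Forrester and Ipsen \cite{FI16} for even $N$]
\label{prop:FI}
For all $N\ge1$ and bounded measurable $f$,
\begin{equation}
\E\sum_\lambda f(\lambda)=\varepsilon_N\frac{\E\big[f(x)x^{N-1}\big]}{\mu_{N-1}}+\sum_{n=1}^{N-1}\frac{\E\big[f(x)\,|x-y|\,(xy)^{n-1}\big]}{\mu_{n-1}\mu_n}. \label{FI}
\end{equation}
\end{proposition}

We first derive the exact formula from this proposition, and then prove the proposition.

\begin{proof}[Proof of theorem \ref{th:exact}]
The sign of $xy$ is fair and independent of $a=|x|$ and $b=|y|$. Averaging over it replaces $|x-y|(xy)^{n-1}$ by
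\begin{equation*}
\tfrac12(ab)^{n-1}\big(|a-b|+(-1)^{n-1}(a+b)\big).
\end{equation*}
Write $F_n=\E f(R_n)$. Since $f$ is even, \eqref{tilt} shows that the $n^{\mathrm{th}}$ summand in \eqref{FI} equals
\begin{equation*}
\frac{\E\big[f(R_n)\,|R_n-R_n'|\big]}{2\,\E R_n}+(-1)^{n-1}\,\frac{F_{n+1}+F_n}{2}.
\end{equation*}
The alternating parts telescope to $\frac12(F_1+(-1)^NF_N)$. The remaining term of \eqref{FI} is $\varepsilon_NF_N$, and adding it gives $\frac12(F_1+F_N)$ for either parity of $N$.
\end{proof}

The proof of proposition \ref{prop:FI} uses two lemmas about the characteristic polynomials $p_n(z)=\det(zI-P_n)$, with $p_0=1$. Almost surely $P_n$ is invertible and has distinct eigenvalues, because its determinant and discriminant are non-zero polynomials in the Gaussian entries.

\begin{lemma}
\label{lem:remove}
Let $n\ge1$, and let $F(\lambda,q)$ be a measurable function of a real number $\lambda$ and a monic real polynomial $q$ of degree $n-1$. Then
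\begin{equation}
\E\sum_{\lambda\in\R:\,p_n(\lambda)=0}F\Big(\lambda,\frac{p_n(z)}{z-\lambda}\Big)=\frac{\E\big[\,|p_{n-1}(x)|\,F(x,p_{n-1})\big]}{\mu_{n-1}}, \label{remove}
\end{equation}
provided that $F\ge0$ or that the left side is finite with $|F|$ in place of $F$.
\end{lemma}

\begin{proof}
We may assume $F\ge0$, and also $n\ge2$, since $P_1$ has the law of $x$. Indices are read modulo $m$. Each real eigenvalue $\lambda$ of $P_n$ gives exactly $2^m$ tuples of unit vectors $v_1,\dots,v_m$ with
\begin{equation*}
G_iv_{i+1}=t_iv_i,\qquad t_i\in\R,\qquad t_1\cdots t_m=\lambda.
\end{equation*}
Indeed, $v_1$ must be an eigenvector for $\lambda$, and it determines $v_m,\dots,v_2$ up to signs. Almost surely no $v_i$ equals the first basis vector $e_1$. Let $Q_i$ be the reflection exchanging $e_1$ and $v_i$, which is a smooth function of $v_i\ne e_1$. Then
\begin{equation}
G_i=Q_iT_iQ_{i+1}^{\T},\qquad T_i=\begin{pmatrix}t_i&b_i\\0&A_i\end{pmatrix}, \label{schur}
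\end{equation}
with $A_i$ of size $(n-1)\times(n-1)$, and $p_n(z)/(z-\lambda)=\det(zI-A_1\cdots A_m)$. Conversely, every representation \eqref{schur} comes from a real eigenvalue in this way.

We compute the Jacobian of the map $(v_i,t_i,b_i,A_i)_{i\le m}\mapsto(G_i)_{i\le m}$. The matrix $\Omega_i=Q_i^{\T}dQ_i$ is antisymmetric with first column $(0,\omega_i)$, where $\omega_i\in\R^{n-1}$ lists the coordinates of $dv_i$ in an orthonormal frame tangent to the sphere $S^{n-1}$. Differentiating \eqref{schur} gives
\begin{equation*}
Q_i^{\T}\,dG_i\,Q_{i+1}=dT_i+\Omega_iT_i-T_i\Omega_{i+1}.
\end{equation*}
The lower left block on the right is $t_i\omega_i-A_i\omega_{i+1}$. The other entries are those of $dT_i$ plus linear combinations of the $\omega$'s. Hence the Jacobian is the absolute determinant of the cyclic system $(\omega_i)\mapsto(t_i\omega_i-A_i\omega_{i+1})$. Eliminating $\omega_m,\dots,\omega_2$ in turn shows that it equals $|\det(t_1\cdots t_mI-A_1\cdots A_m)|$.

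Now apply the change of variables formula, counting preimages. Since $\mathrm{Tr}\,G_iG_i^{\T}=\mathrm{Tr}\,T_iT_i^{\T}$, the Gaussian weight makes the entries of $t_i,b_i,A_i$ independent standard Gaussians, with a factor $(2\pi)^{-(n-1)/2}$ left over for each $i$. Thus $(t_1\cdots t_m,A_1\cdots A_m)$ has the law of $(x,P_{n-1})$. Integrating over the $v_i$ and dividing by $2^m$, we obtain \eqref{remove} with the constant
\begin{equation*}
\left(\frac{|S^{n-1}|}{2(2\pi)^{(n-1)/2}}\right)^{m}=\frac1{\mu_{n-1}}.
\end{equation*}
The last equality is the identity $|S^{n-1}|\int_0^\infty r^{n-1}e^{-r^2/2}\,dr=(2\pi)^{n/2}$.
\end{proof}

The second lemma is a standard type of average; compare \cite{APS09,FI16}.

\begin{lemma}
\label{lem:char}
For $n\ge0$ and $z,w\in\R$,
\begin{equation}
\E\,p_n(z)=z^n,\qquad \E\big[p_n(z)p_n(w)\big]=\sum_{j=0}^{n}\Big(\frac{n!}{j!}\Big)^m(zw)^j.
\end{equation}
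\end{lemma}

\begin{proof}
Expanding in principal minors and using the Cauchy--Binet formula,
\begin{equation*}
p_n(z)=\sum_{k=0}^n(-1)^kz^{n-k}\sum_{|I_1|=\dots=|I_m|=k}\ \prod_{i=1}^m\det G_i[I_i,I_{i+1}],
\end{equation*}
where the $I_i$ are subsets of $\{1,\dots,n\}$ and $I_{m+1}=I_1$. Two different minors of a Ginibre matrix are orthogonal in $L^2$, as one sees by reversing the sign of a row or column used by just one of them. This includes the empty minor $1$. A $k\times k$ minor has second moment $k!$. So the products above are mutually orthogonal, and for each $k$ there are $\binom nk^m$ of them, each with second moment $(k!)^m$. Both formulas follow, with $j=n-k$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:FI}]
The case $N=1$ is immediate, so let $N\ge2$. For a real eigenvalue $\lambda$ put $\sigma(\lambda)=\sgn p_N'(\lambda)$. These signs alternate, starting from $+1$ at the largest real eigenvalue, and $N_{\R}(m)$ has the parity of $N$. Thus $\sum_{\lambda'}\sigma(\lambda')=\varepsilon_N$. Multiply this by $\sigma(\lambda)$ and separate the term $\lambda'=\lambda$ to get
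\begin{equation}
1=\varepsilon_N\sgn q(\lambda)+\sum_{\lambda'\ne\lambda}\sgn\big(r(\lambda)r(\lambda')\big),\qquad q(z)=\frac{p_N(z)}{z-\lambda},\quad r(z)=\frac{q(z)}{z-\lambda'}. \label{signs}
\end{equation}
Here we used $p_N'(\lambda)=q(\lambda)$ and $p_N'(\lambda)p_N'(\lambda')=-(\lambda-\lambda')^2r(\lambda)r(\lambda')$.

Multiply \eqref{signs} by $f(\lambda)$, sum over $\lambda$ and take expectations. By lemmas \ref{lem:remove} and \ref{lem:char}, the first term on the right contributes
\begin{equation*}
\varepsilon_N\frac{\E[f(x)p_{N-1}(x)]}{\mu_{N-1}}=\varepsilon_N\frac{\E[f(x)x^{N-1}]}{\mu_{N-1}}.
\end{equation*}
By lemma \ref{lem:remove}, the second contributes
\begin{equation*}
\frac1{\mu_{N-1}}\,\E\sum_{\lambda'\in\R:\,p_{N-1}(\lambda')=0}f(x)\,|x-\lambda'|\,r(x)\sgn r(\lambda'),\qquad r(z)=\frac{p_{N-1}(z)}{z-\lambda'},
\end{equation*}
because $|p_{N-1}(x)|=|x-\lambda'|\,|r(x)|$. Each summand is bounded by $\|f\|_\infty|p_{N-1}(x)|$, so we may apply the lemma again, conditionally on $x$. The result is
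\begin{equation*}
\frac{\E\big[f(x)\,|x-y|\,p_{N-2}(x)p_{N-2}(y)\big]}{\mu_{N-2}\mu_{N-1}}.
\end{equation*}
Finally, average over $P_{N-2}$ using lemma \ref{lem:char}. By \eqref{mu} we have $((N-2)!/j!)^m=\mu_{N-2}\mu_{N-1}/(\mu_j\mu_{j+1})$, and setting $n=j+1$ gives the sum in \eqref{FI}.
\end{proof}

\section{Asymptotic analysis}
\label{se:asy}

All terms of \eqref{gini} are positive, and we only need their leading behaviour.

\begin{proposition}
\label{prop:gini}
For all $n\ge1$,
\begin{equation}
\gamma_n=\sqrt{\frac{m}{2\pi n}}+O(n^{-3/2}).
\end{equation}
\end{proposition}

We postpone the proof to the end of the section.

\begin{proof}[Proof of theorems \ref{th:asy} and \ref{th:dens}]
Theorem \ref{th:asy} follows at once from \eqref{gini}, proposition \ref{prop:gini} and $\sum_{n<N}n^{-1/2}=2\sqrt N+O(1)$.

Weak convergence can be tested on bounded Lipschitz functions $f$, and by symmetry we may take $f$ even. Put $Z_n=n^{-m/2}R_n$ and $Z_n'=n^{-m/2}R_n'$, so that $\E Z_n^2=1$. By \eqref{mu} and \eqref{tilt} we have $\E R_n\,\E R_{n+1}=n^m$, while $\E R_{n+1}\le(\E R_{n+1}^2)^{1/2}=(n+1)^{m/2}$. Therefore
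\begin{equation*}
\E Z_n\ge(1+1/n)^{-m/2},\qquad \E(Z_n-1)^2=2-2\,\E Z_n\le m/n.
\end{equation*}
The Cauchy--Schwarz inequality now gives $\E\big[|Z_n-1|\,|Z_n-Z_n'|\big]\le2m/n$.

Apply \eqref{exact} to $\lambda\mapsto f(N^{-m/2}\lambda)$ and write $u_n=\sqrt{n/N}$. By the bounds just obtained, the $n^{\mathrm{th}}$ summand is
\begin{equation*}
\frac{\E\big[f(u_n^mZ_n)\,|Z_n-Z_n'|\big]}{2\,\E Z_n}=\gamma_nf(u_n^m)+O(u_n^m/n).
\end{equation*}
The errors add up to $O(1)$, since $u_n^m/n\le(nN)^{-1/2}$. Proposition \ref{prop:gini} then yields
\begin{equation*}
\E\sum_\lambda f(N^{-m/2}\lambda)=\sqrt{\frac m{2\pi}}\sum_{n=1}^{N-1}\frac{f(u_n^m)}{\sqrt n}+O(1)=\sqrt{\frac{2Nm}\pi}\int_0^1f(u^m)\,du+O(1).
\end{equation*}
In the last step we compared the sum with the integral over $[0,N]$ of the function $s\mapsto s^{-1/2}f((s/N)^{m/2})$, which varies by $O(n^{-3/2})$ on $[n,n+1]$ for $1\le n<N$. Divide by $\E(N_{\R}(m))$. For even $f$, the limit $\int_0^1f(u^m)\,du$ is the right side of \eqref{densconv}.
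\end{proof}

\begin{remark}
By proposition \ref{prop:gini}, $\gamma_n-\sqrt{2m/\pi}\,(\sqrt{n+1}-\sqrt n)=O(n^{-3/2})$. So there is a constant $c_m$ such that
\begin{equation*}
\E(N_{\R}(m))=\sqrt{2Nm/\pi}+c_m+O(N^{-1/2}).
\end{equation*}
In particular there is no logarithmic term, as was anticipated in \cite{S17}.
\end{remark}

\begin{proof}[Proof of proposition \ref{prop:gini}]
Since $0\le\gamma_n\le1$, we may assume that $n$ is large, and in particular that $\nu:=n/2-1\ge1$. Write $R_n=\xi_1\cdots\xi_m$ and $R_n'=\eta_1\cdots\eta_m$ in terms of independent chi variables, and set
\begin{equation*}
\xi_i^2=s_i(1+t_i),\qquad \eta_i^2=s_i(1-t_i).
\end{equation*}
The pair $(s_i,t_i)$ has density proportional to $s^{2\nu+1}e^{-s}(1-t^2)^\nu$ on $(0,\infty)\times(-1,1)$, so the $s_i$ are independent of the $t_i$. The factor $\sqrt{s_1\cdots s_m}$ thus cancels from the ratio $\gamma_n=\E|R_n-R_n'|/\E(R_n+R_n')$, leaving
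\begin{equation}
\gamma_n=\frac{\int|H(t)-H(-t)|\,W(t)\,dt}{\int(H(t)+H(-t))\,W(t)\,dt},\qquad H(t)=\prod_{i=1}^m\sqrt{1+t_i}. \label{ratio}
\end{equation}
Here $W(t)=\prod_i(1-t_i^2)^\nu$ on the cube $[-1,1]^m$, and $W=0$ elsewhere. The function $H$ is bounded on the cube and smooth near $0$. Taking odd and even parts of its Taylor expansion, we have on the whole cube
\begin{equation}
H(t)-H(-t)=t_1+\dots+t_m+O(|t|^3),\qquad H(t)+H(-t)=2+O(|t|^2). \label{taylor}
\end{equation}

For $|u|\le1$ we have $1\ge e^{\nu u^2}(1-u^2)^\nu\ge(1-u^4)^\nu\ge1-\nu u^4$. Multiplying over the coordinates gives
\begin{equation}
(1-\nu|t|^4)\,e^{-\nu|t|^2}\le W(t)\le e^{-\nu|t|^2}. \label{sandwich}
\end{equation}
This also holds outside the cube, where the left side is negative. Let $g=(g_1,\dots,g_m)$ have density proportional to $e^{-\nu|t|^2}$. Its coordinates are independent centred Gaussians of variance $1/(n-2)$, so $\E|g|^k=O(n^{-k/2})$ for $k\le5$. Substituting \eqref{taylor} and \eqref{sandwich} into \eqref{ratio}, we conclude that
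\begin{equation*}
\gamma_n=\frac{\E|g_1+\dots+g_m|+O(\E|g|^3+\nu\,\E|g|^5)}{2+O(\E|g|^2+\nu\,\E|g|^4)}=\frac12\sqrt{\frac{2m}{\pi(n-2)}}+O(n^{-3/2}).
\end{equation*}
Replacing $n-2$ by $n$ changes the right side by $O(n^{-3/2})$.
\end{proof}

\end{document}
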